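\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The number of minimal multicuts \\ in undirected and directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an undirected graph on $n$ vertices has at most $1.9^n$ minimal vertex multicuts, whatever the pairs to be separated, whereas an acyclic directed graph can have $2^{n-o(n)}$ of them. For undirected graphs, an exponential gain over $2^n$ persists when the terminals themselves may be deleted. For directed graphs with $k$ pairs, we prove that the growth rate is less than $2$ for every $k$ and tends to $2$ as $k\to\infty$.
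\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a graph $G=(V,E)$ on $n$ vertices, directed or undirected, together with a set $R$ of pairs $(s,t)$ of distinct vertices, called \emph{requests}. The vertices occurring in some request are the \emph{terminals}, and we denote their set by $T$. A set $X\subset V\setminus T$ is a \emph{multicut} if
\begin{equation}\label{eq:multicut}
	\mbox{$G-X$ contains no path from $s$ to $t$} \quad \mbox{for all $(s,t)\in R$},
\end{equation}
and it is \emph{minimal} if none of its proper subsets is a multicut. We write $m(G,R)$ for the number of minimal multicuts. Multicuts are the dual objects to multicommodity flows, and they have been studied at length in approximation algorithms, parameterized complexity and enumeration; see \cite{GVY,CFR,CK,MR,KK} and the references therein.

Since the minimal multicuts form an antichain, Sperner's theorem gives $m(G,R)=O(2^n/\sqrt n)$. For many families of minimal solutions in graphs this bound can be improved exponentially, and such improvements underlie algorithms that beat exhaustive search \cite{FK}. For undirected graphs with a single request, Fomin and Villanger \cite{FV} obtained the bound $O(1.6181^n)$; see \cite{GM} for a short proof and for lower bounds. When all pairs of terminals are requests one speaks of multiway cuts. These are a special case of subset feedback vertex sets, for which the bound $O(1.8638^n)$ was proved in \cite{FHKPV}. For arbitrary requests, Lokshtanov, Saurabh and Such\'y \cite{LSS} showed how to find one multicut of least size in an undirected graph in time $O(1.987^n)$, and algorithms for related directed problems were given in \cite{CFLMRS}. To our knowledge, however, the counting problem has remained open: Is the number of minimal multicuts always exponentially smaller than $2^n$? And does the answer depend on whether the graph is directed?

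We answer both questions with the following theorem.

\begin{theorem}\label{thm:main}
	For every undirected graph $G$ on $n$ vertices and every set of requests $R$,
	\begin{equation}\label{eq:upper}
		m(G,R)\leq 1.9^{\,n}.
	\end{equation}
	By contrast, there is a constant $C>0$ such that, for all large $n$, some acyclic directed graph $G$ on $n$ vertices and some set $R$ of at most $n$ requests satisfy
	\begin{equation}\label{eq:lower}
		\log_2 m(G,R)\geq n-Cn\,\frac{(\ln\ln n)^2}{\ln n}.
	\end{equation}
\end{theorem}

In particular, no algorithm can list the minimal multicuts of every directed graph in time $O(c^n)$ with $c<2$. We do not decide whether a single optimal directed multicut can be found in such a time, and we do not claim that the constant $1.9$ is sharp.

Section \ref{sec:preliminary} collects three elementary lemmas, and Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:estimates} we treat undirected graphs whose terminals may be deleted, and directed graphs with a bounded number of requests.

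\section{Preliminary results}\label{sec:preliminary}

A multicut remains a multicut when non-terminals are added to it. Hence a multicut $X$ is minimal if and only if
\begin{equation}\label{eq:essential}
	\mbox{for every $x\in X$, some request is joined by a path $P$ with $P\cap X=\{x\}$}.
\end{equation}
In undirected graphs this has the following consequence.

\begin{lemma}\label{lem:two}
	Let $G$ be undirected and let $X$ be a minimal multicut. Then every $x\in X$ has neighbors in at least two components of $G-X$ that contain terminals.
\end{lemma}
\begin{proof}
	Let $P$ be a path from $s$ to $t$ as in \eqref{eq:essential}. Since $x$ is not a terminal, it is an interior vertex of $P$. Its two neighbors on $P$ lie in the components of $s$ and of $t$ in $G-X$, and these components are distinct by \eqref{eq:multicut}.
\end{proof}

The constant in \eqref{eq:upper} comes from two integrals.

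\begin{lemma}\label{lem:integrals}
	Let $\kappa=1.96$ and $p(u):=1/(1+\kappa u)$. Then
	$$
		\alpha:=-\int_0^1\ln p(u)\,du<\ln 1.9 \qquad\mbox{and}\qquad \beta:=-\int_0^1 2u\ln(1-p(u))\,du<\ln 1.9 .
	$$
\end{lemma}
\begin{proof}
	Integration by parts gives
	$$
		\alpha=\Big(1+\frac1\kappa\Big)\ln(1+\kappa)-1=0.6388\ldots,\qquad
		\beta=\ln\Big(1+\frac1\kappa\Big)+\frac1\kappa-\frac{\ln(1+\kappa)}{\kappa^2}=0.6399\ldots,
	$$
	while $\ln 1.9=0.6418\ldots$
\end{proof}

For \eqref{eq:lower} we need a crude count of regular binary matrices.

\begin{lemma}\label{lem:matrices}
	Let $q\geq2$ be even. At least $2^{q^2}(q+1)^{-2q}$ matrices in $\{0,1\}^{q\times q}$ have all their row and column sums equal to $q/2$.
\end{lemma}
\begin{proof}
	There are $M=\binom{q}{q/2}^{q/2}$ binary matrices with $q/2$ rows, $q$ columns and all row sums equal to $q/2$. Their vectors of column sums take at most $(q+1)^q$ values. By the Cauchy--Schwarz inequality, at least $M^2(q+1)^{-q}$ ordered pairs $(A,B)$ of them have the same column sums. Placing $A$ above the entrywise complement of $B$ gives a matrix of the required kind, from which the pair can be recovered. We conclude using $\binom{q}{q/2}\geq 2^q/(q+1)$.
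\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove \eqref{eq:upper} in the first two steps and \eqref{eq:lower} in the last three.

\subsubsection*{Step 1.- A random search}
Let $G$ be undirected. We describe an experiment which produces each minimal multicut with probability at least $1.9^{-n}$. Counting in this way, by means of a random order and Jensen's inequality, is in the spirit of Paturi, Pudl\'ak and Zane \cite{PPZ}. Growing a component and recording its boundary is the method of \cite{FV,GM}.

Give each terminal $\tau$ an independent label $u_\tau\in(0,1)$ with $\P(u_\tau\leq u)=\sqrt u$. Initially, all terminals are \emph{kept} and all other vertices are undecided. Go through the terminals in decreasing order of their labels. If the current terminal $\tau$ has not been visited yet, run a breadth-first search from $\tau$ that moves only through kept vertices. Whenever this search examines an undecided vertex, we independently declare that vertex kept with probability $p(u_\tau)$, and \emph{deleted} otherwise. Decisions are never changed. The output is the set $Y$ of deleted vertices.

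\subsubsection*{Step 2.- The probability of a minimal multicut}
Fix a minimal multicut $X$. Let $K_1,\dots,K_r$ be the components of $G-X$ that contain terminals, and set $j_i:=|K_i\cap T|$. Let $U_i$ be the largest label in $K_i$. The variables $U_i$ are independent, with densities
$$
	f_i(u)=\frac{j_i}{2}\,u^{j_i/2-1}\quad\mbox{on $(0,1)$}.
$$
By Lemma \ref{lem:two}, for every $x\in X$ we can choose indices $a(x)\neq b(x)$ such that $x$ has neighbors in both $K_{a(x)}$ and $K_{b(x)}$.

Condition on the labels, and suppose that every decision agrees with $X$. Then the searches visit exactly the components $K_i$, in decreasing order of $U_i$, and $K_i$ is searched with the label $U_i$. Every $x\in X$ is examined, so that $Y=X$. The decision on $x$ is taken in the first search that meets it, whose label is at least $\max(U_{a(x)},U_{b(x)})$. Since $1-p$ is increasing, the conditional probability that all decisions agree with $X$ is at least $F(U_1,\dots,U_r)$, where
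$$
	F(u_1,\dots,u_r):=\prod_{i=1}^r p(u_i)^{|K_i\setminus T|}\prod_{x\in X}\Big(1-p\big(\max(u_{a(x)},u_{b(x)})\big)\Big).
$$
We now apply Jensen's inequality with respect to the Lebesgue measure on $(0,1)^r$:
\begin{equation}\label{eq:jensen}
	\P(Y=X)\geq\int_{(0,1)^r}F(u)\prod_{i=1}^r f_i(u_i)\,du
	\geq\exp\bigg(\int_{(0,1)^r}\ln F(u)\,du+\sum_{i=1}^r\int_0^1\ln f_i(u)\,du\bigg).
\end{equation}
The maximum of two independent uniform variables has density $2u$, whence
$$
	\int_{(0,1)^r}\ln F(u)\,du=-\alpha\sum_{i=1}^r|K_i\setminus T|-\beta|X|.
$$
Moreover, since $j_i\geq1$,
$$
	\int_0^1\ln f_i(u)\,du=\ln\frac{j_i}{2}+1-\frac{j_i}{2}\geq-\frac{j_i}{2}.
$$
The sets $T$, $X$ and $K_i\setminus T$ are pairwise disjoint, and by Lemma \ref{lem:integrals} each of $1/2$, $\alpha$, $\beta$ is less than $\ln1.9$. Thus \eqref{eq:jensen} gives $\P(Y=X)\geq1.9^{-n}$. Summing over $X$ proves \eqref{eq:upper}.

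\subsubsection*{Step 3.- Balanced subsets of a butterfly network}
Let $q\geq2$ be even and set $N:=q^{q+1}$. We use the classical $q$-ary butterfly network $B_q$. It has layers $0,1,\dots,q+1$, each a copy of $\{1,\dots,q\}^{q+1}$. For $1\leq i\leq q+1$, there is an arc from the vertex $v$ of layer $i-1$ to the vertex $w$ of layer $i$ whenever $v$ and $w$ agree outside the $i$th coordinate. We call the vertices of layer $0$ \emph{sources}, those of layer $q+1$ \emph{sinks}, and the remaining $qN$ vertices \emph{inner}. A source $v$ is joined to a sink $w$ by exactly one path, whose vertex in layer $i$ is $(w_1,\dots,w_i,v_{i+1},\dots,v_{q+1})$.

A \emph{line in direction $j$} is a set of $q$ vertices of one layer that agree outside the $j$th coordinate. Say that a set $X$ of inner vertices is \emph{balanced} if, for all $1\leq i\leq q$, it contains exactly half of every line of layer $i$ in direction $i$ or $i+1$. Then $|X|=qN/2$. Fixing all coordinates other than these two splits layer $i$ into $N/q^2$ squares of side $q$. There are $N/q$ squares in total, so by Lemma \ref{lem:matrices} the number of balanced sets is at least
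\begin{equation}\label{eq:balanced}
	\Big(2^{q^2}(q+1)^{-2q}\Big)^{N/q}=2^{qN}(q+1)^{-2N}.
\end{equation}

Let $X$ be balanced and $1\leq i\leq q$. The out-neighbors of any vertex of layer $i-1$ form a line of layer $i$ in direction $i$. The in-neighbors of any vertex of layer $i+1$ form a line of layer $i$ in direction $i+1$. In either case, exactly $q/2$ of them lie outside $X$. By extending a path one layer at a time in both directions, we see that for each $x\in X$ exactly
$$
	L:=q^2(q/2)^{q-1}
$$
paths from a source to a sink meet $X$ in $x$ alone. Likewise, the number of paths from a source to a sink that avoid $X$ is $N(q/2)^q\,q=NL/2$.

\subsubsection*{Step 4.- Choice of the requests}
Let each of the $N^2$ pairs consisting of a source and a sink be a request with probability $1-q^{-1/L}$, independently. We identify each pair with its unique path. By \eqref{eq:essential}, a balanced set $X$ is a minimal multicut if and only if the following two conditions hold:
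\begin{itemize}
	\item none of the $NL/2$ paths avoiding $X$ is a request;
	\item for every $x\in X$, at least one of the $L$ paths meeting $X$ in $x$ alone is a request.
\end{itemize}
These $1+|X|$ families of paths are pairwise disjoint. Hence the probability that $X$ is a minimal multicut equals
$$
	q^{-N/2}\Big(1-\frac1q\Big)^{qN/2}\geq(4q)^{-N/2}\geq(q+1)^{-N}.
$$
Taking expectations and using \eqref{eq:balanced}, we find a set $R_q$ of at most $N^2$ requests for which $B_q$ has at least $2^{qN}(q+1)^{-3N}$ minimal multicuts consisting of inner vertices.

\subsubsection*{Step 5.- Conclusion}
Let $n\geq(q+2)N$ and $\ell:=\lfloor(n-2N)/(qN)\rfloor$. Take $\ell$ copies of $B_q$, identify corresponding sources and corresponding sinks, and add isolated vertices to obtain an acyclic directed graph $G$ on $n$ vertices. A path from a source to a sink uses the inner vertices of only one copy. Therefore, if we choose in each copy one of the minimal multicuts of Step 4, their union is a minimal multicut of $(G,R_q)$. Since $n-(q+2)N\leq \ell qN\leq n$, we obtain
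\begin{equation}\label{eq:glued}
	\log_2m(G,R_q)\geq \ell N\big(q-3\log_2(q+1)\big)\geq n-(q+2)N-3n\,\frac{\log_2(q+1)}{q}.
\end{equation}
For large $n$, let $q$ be the largest even integer with $q^{2q+2}\leq n$. Then $|R_q|\leq N^2\leq n$ and $q$ is of order $\ln n/\ln\ln n$. In particular $(q+2)N=O(\sqrt n\ln n)$, and \eqref{eq:lower} follows from \eqref{eq:glued}. \qed

\begin{remark}
	Steps 1 and 2 use the requests only through Lemma \ref{lem:two}. Thus, for a given undirected graph and a given set $T$, at most $1.9^n$ sets are minimal multicuts for at least one set of requests with terminal set $T$.
\end{remark}

\section{Further estimates on the number of minimal multicuts}\label{sec:estimates}

Following the terminology of \cite{CFR}, we call any set $X\subset V$ satisfying \eqref{eq:multicut} an \emph{unrestricted multicut}; it may contain terminals. Minimality is again equivalent to \eqref{eq:essential}. In particular, every minimal multicut is a minimal unrestricted multicut.

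\subsection{Undirected graphs with deletable terminals}

Let $G$ be undirected, let $X$ be a minimal unrestricted multicut, and write $S:=V\setminus X$. Lemma \ref{lem:two} can now fail, but \eqref{eq:essential} still shows that
\begin{equation}\label{eq:domination}
	\mbox{every vertex of $X$ has a neighbor in $S$}.
\end{equation}
We first show that there are few choices for $X$ once a small part of $S$ is known to dominate the undecided vertices. We use the theorem of Moon and Moser \cite{MM} that a graph on at most $n$ vertices has at most $3^{n/3}$ maximal independent sets.

\begin{lemma}\label{lem:skeleton}
	Let $W\subset Q\subset V$, and suppose that every vertex outside $Q$ has a neighbor in $W$. Then the number of minimal unrestricted multicuts with $S\cap Q=W$ is at most
	$$
		3^{n/3}\sum_{i\leq2|W|}\binom ni.
	$$
\end{lemma}
\begin{proof}
	Fix such a set $S$. We claim that there is a set $W'$ with $W\subset W'\subset S$ and $|W'\setminus W|\leq2|W|$, such that distinct components of $G[W']$ lie in distinct components of $G[S]$. The argument is that of Duchet and Meyniel \cite{DM}. Start with $W'=W$. As long as the property fails, take a shortest path $v_0,\dots,v_h$ in $G[S]$ joining two distinct components of $G[W']$. Then $h\leq3$. Indeed, if $h\geq4$, the vertex $v_2$ is equal or adjacent to a vertex of $W$. In $G[W']$, that vertex is separated from at least one of $v_0$ and $v_h$, which yields a shorter path. Adding the at most two interior vertices of the path to $W'$ reduces the number of components of $G[W']$. This can happen at most $|W|$ times, and the claim follows.

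	It remains to show that each $W'$ arises from at most $3^{n/3}$ sets $S$. Every $v\notin Q\cup W'$ has a neighbor in $W'$. Call such a vertex \emph{admissible} if all its neighbors in $W'$ lie in one component $K(v)$ of $G[W']$, and $v$ forms no request with a vertex of $K(v)$. Define a graph $\Gamma$ on the admissible vertices by joining $v$ and $w$ if either
	\begin{itemize}
		\item $K(v)\neq K(w)$ and $vw$ is an edge of $G$, or
		\item $K(v)=K(w)$ and $v,w$ form a request.
	\end{itemize}
	This graph is determined by $Q$ and $W'$. By the choice of $W'$, the set $S\setminus W'$ consists of admissible vertices and is independent in $\Gamma$. Conversely, let $I$ be independent in $\Gamma$. The components of $G[W'\cup I]$ are the sets $K\cup\{v\in I:K(v)=K\}$, with $K$ a component of $G[W']$, and none of them contains a request. So the complement of $W'\cup I$ is an unrestricted multicut. By the minimality of $V\setminus S$, the independent set $S\setminus W'$ is maximal in $\Gamma$, and the Moon--Moser theorem applies.
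\end{proof}

\begin{theorem}\label{thm:unrestricted}
	There is $\e>0$ such that every undirected graph on $n$ vertices, with any set of requests, has $O((2-\e)^n)$ minimal unrestricted multicuts. Moreover, they can be listed in time $O((2-\e)^n)$.
\end{theorem}

The value of $\e$ that we obtain is explicit but extremely small. The separate treatment of low and high degrees is similar to that used for connected dominating sets in \cite{LPS}, and the second rule below goes back to Kleitman and Winston \cite{KW}.

\begin{proof}
	Set $d:=1000$. We build a decision tree that queries whether vertices belong to $S$. At a given node, let $Q$ be the set of queried vertices, let $W:=S\cap Q$, and let $A$ be the set of vertices outside $Q$ with no neighbor in $W$. The node is a \emph{large leaf} if $|Q|\geq0.04\,n$, and a \emph{small leaf} if $|Q|<0.04\,n$ and $A=\emptyset$. At any other node we apply one of two rules.
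	\begin{enumerate}
		\item If some $a\in A$ has fewer than $d$ neighbors outside $Q$, query $a$ and all these neighbors. If these are $b\leq d$ vertices, then \eqref{eq:domination} leaves $2^b-1$ possible outcomes.
		\item Otherwise, by double counting, some vertex outside $Q$ has at least $d|A|/n$ neighbors in $A$. Query this vertex.
	\end{enumerate}
	Every minimal unrestricted multicut is consistent with exactly one leaf.

	Distinct leaves describe disjoint families of sets, so $\sum2^{-|Q|}\leq1$, where the sum runs over all leaves. Hence there are at most $2^{0.04n}$ small leaves. Let $H$ denote the binary entropy. By Lemma \ref{lem:skeleton} and $H(0.08)<0.403$, the small leaves account for at most
	$$
		2^{0.04n}\,3^{n/3}\,2^{H(0.08)n}\leq2^{0.98n}
	$$
	minimal unrestricted multicuts.

	We turn to the large leaves. Along a branch the set $A$ never grows. A positive answer in rule (2) removes at least one of its elements, and multiplies its size by at most $e^{-d/n}$. After $\lceil(n/d)\ln d\rceil$ such answers we have $|A|\leq n/d$. Thus their number $r$ on any branch satisfies
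	$$
		r\leq\frac nd(1+\ln d)+1\leq0.008\,n+1.
	$$
	Write $c:=(2^d-1)^{1/d}=2(1-\eta)$, so that $0<\eta<1/3$. Then $2^b-1\leq c^b$ for $1\leq b\leq d$, and $c-1\geq(1-\eta)^3$. Descend the tree at random, choosing the outcome uniformly in rule (1), and choosing the negative answer with probability $1/c$ in rule (2). A given large leaf is reached with probability at least
	$$
		c^{-|Q|}(c-1)^r\geq2^{-|Q|}(1-\eta)^{3r-|Q|}\geq2^{-|Q|}(1-\eta)^{3-0.016n}.
	$$
	These probabilities sum to at most $1$. Therefore the number of sets consistent with some large leaf is
	$$
		\sum_{\text{large leaves}}2^{n-|Q|}\leq2^n(1-\eta)^{0.016n-3},
	$$
	which proves the first assertion.

	Finally, the tree has depth at most $n$ and at most $2^{0.04n+d}$ leaves. At a large leaf we try all the consistent sets. At a small leaf we try all the candidates for $W'$, and list the maximal independent sets of $\Gamma$ with polynomial delay \cite{TIAS}. Conditions \eqref{eq:multicut} and \eqref{eq:essential} can be tested in polynomial time, and repetitions can be removed by sorting. The polynomial factors are absorbed by decreasing $\e$.
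\end{proof}

\subsection{Directed graphs with a bounded number of requests}

Let $m_k(n)$ be the largest value of $m(G,R)$ over directed graphs on $n$ vertices with at most $k$ requests, and set
$$
	\gamma_k:=\limsup_{n\to\infty}m_k(n)^{1/n}.
$$
The next result shows that an unbounded number of requests is necessary in \eqref{eq:lower}.

\begin{theorem}\label{thm:k}
	For every $k\geq1$ we have $\gamma_k\leq2-1/(100k^2)$. Moreover, there is a constant $C>0$ such that, for all large $k$,
	$$
		\gamma_k\geq2-C\,\frac{(\ln\ln k)^2}{\ln k}.
	$$
\end{theorem}
\begin{proof}
	For the lower bound, let $q$ be the largest even integer with $q^{2q+2}\leq k$. Letting $n\to\infty$ in \eqref{eq:glued} gives
	$$
		\gamma_k\geq2(q+1)^{-3/q}\geq2-6\,\frac{\ln(q+1)}{q},
	$$
	and $q$ is of order $\ln k/\ln\ln k$.

	For the upper bound we adapt the argument of Aizenman, Kesten and Newman \cite{AKN} for the uniqueness of infinite percolation clusters. Let $X$ be a uniformly random subset of $V$, and define
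	$$
		D(Q):=|Q\cap X|-|Q\setminus X|\quad\mbox{for all $Q\subset V$}.
	$$
	Fix a request $(s,t)$. Query $s$, and whenever a queried vertex lies outside $X$, query its out-neighbors. Let $Q_1$ be the resulting set of queried vertices. Define $Q_2$ in the same way, starting from $t$ and using in-neighbors. Each of $Q_1$, $Q_2$ and $Q_1\cup Q_2$ can be generated by querying at most $n$ distinct vertices, each chosen as a function of the earlier answers. Thus $D(Q_1)$, $D(Q_2)$ and $D(Q_1\cup Q_2)$ are final values of martingales with at most $n$ increments, all bounded by $1$. By the Azuma--Hoeffding inequality, each of them has absolute value at least $n/(9k)$ with probability at most $2e^{-n/(162k^2)}$.

	Suppose now that $X$ is a minimal multicut with $|X|\geq n/3$. For some request $(s,t)$, at least $n/(3k)$ vertices of $X$ satisfy \eqref{eq:essential} with a path from $s$ to $t$. All these vertices lie in $Q_1\cap Q_2$. Furthermore, $Q_1\cap Q_2\subset X$, since otherwise $G-X$ would contain a path from $s$ to $t$. Consequently,
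	$$
		D(Q_1)+D(Q_2)-D(Q_1\cup Q_2)=|Q_1\cap Q_2|\geq\frac{n}{3k},
	$$
	so one of the three terms has absolute value at least $n/(9k)$. Since also $\P(|X|<n/3)\leq e^{-n/18}$, a union bound gives
	$$
		m_k(n)\leq7k\,2^ne^{-n/(162k^2)}.
	$$
	Hence $\gamma_k\leq2e^{-1/(162k^2)}\leq2-1/(100k^2)$.
\end{proof}

\end{document}
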